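\documentclass{article}

\usepackage{amsfonts,amssymb,amsthm,amsmath}

\newcommand{\ann}{\operatorname{ann}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{Algebraization of a rig-smooth pair by explicit equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Trushin's theorem that an affine rig-smooth formal scheme and a rig-smooth closed formal subscheme can be algebraized together. The algebraization is given by explicit equations, and we verify it with the contraction principle and Nakayama's lemma. No approximation or algebraization theorem is used. In particular, Elkik's theorem for a single formal scheme is reproved along the way.
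\end{abstract}

\tableofcontents

\section*{Introduction}

\subsubsection*{Motivation}

Let $A$ be a Noetherian ring and $t\in A$. Elkik proved that a rig-smooth algebra over the $t$-adic completion of $A$ is the completion of a finitely generated $A$-algebra \cite[Theorem~7]{Elkik}. Temkin used this to desingularize quasi-excellent schemes \cite{Temkin08}, and pointed out that embedded desingularization calls for a version with a closed subscheme \cite[\S4.2.1]{Temkin10}. Trushin supplied that version: a surjection of rig-smooth algebras is the completion of a surjection of finitely generated algebras that are smooth where $t$ is invertible \cite[Theorem~49]{Trushin}.

Elkik's theorem has since been extended to non-principal ideals, for G-rings in \cite[Tag~0GAT]{Stacks} and in general by Gabber and Zavyalov \cite[Theorem~1.2]{GZ}. These extensions concern a single algebra and rest on approximation theorems. For pairs, the only earlier proof we know is Trushin's. Our purpose is to prove his theorem, in the same generality, from basic commutative algebra.

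\subsubsection*{The method, results, and relation to~\cite{Elkik} and~\cite{Trushin}}

The proofs in \cite{Elkik} and \cite{Trushin} first treat the case of free conormal modules by approximation over a henselization. They reach the general case by passing to symmetric algebras, and return from there by algebraizing modules and sections. For a pair, Trushin has to develop a version of each of these tools for surjections.

None of them is needed here, because we perturb the equations of an arbitrary presentation directly. The results are the following.
\begin{itemize}
\item Theorem~\ref{th:relative} algebraizes a surjection $B\to\bar B$ when $B$ is rig-smooth and $\bar B$ is merely algebraizable. The case $\bar B=0$ gives Elkik's theorem.
\item Theorem~\ref{th:main} is Trushin's theorem. It follows by applying Theorem~\ref{th:relative} twice.
\item Theorem~\ref{th:divisor} is his corollary on Cartier divisors.
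\end{itemize}

Several ideas are borrowed. To correct approximate equations by projecting them to an eigenspace of an approximate projector is Nash's idea, from his work on real algebraic manifolds \cite{Nash}. The quadratic equation that carries this out is a variant of the classical formula for lifting idempotents. Proposition~\ref{prop:lift} is a form of Newton's method, as in \cite{Elkik}, and it ends with the Nakayama argument of \cite[Proposition~40]{Trushin}. The description of smoothness by extensions goes back to Gabber and Ramero \cite[\S5.4]{GR}. The routine localizations in Lemma~\ref{lem:smooth} and Theorem~\ref{th:divisor} correspond to Lemmas~47 and~50 of \cite{Trushin}. We prove each of these steps in the form we need.

\subsubsection*{General plan of the proof of Theorem~\ref{th:main}}

Write $B=A\{X\}/(f)$, where $f$ is a column of convergent power series. After $t$ is replaced by a power, rig-smoothness yields a square matrix $\ell$ such that $\ell f=tf$ and $\ell/t$ is a projector along $f=0$.

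\paragraph{Step 1} We approximate $f$ and $\ell$ by polynomials $F$ and $L$. The system $F=0$ is usually overdetermined, so we replace $F$ by $g=F-z(1-L/t)F$. Here the matrix $z$ solves an equation $z=1+z^2\Delta$, where $\Delta$ is divisible by $t$ and equals $(L/t)(1-L/t)$ along $g=0$. Informally, $z$ inverts $1-L/t$ where the eigenvalues of $L/t$ are near $0$, so that this part of $F$ is removed. The column $g$ is algebraic, is close to $f$, and nearly satisfies $\ell g=tg$.

\paragraph{Step 2} The contraction principle moves the generators of $B$ to a point $y$ at which $\ell g=0$. Together with Step~1, this forces $g(y)=0$. Evaluation at $y$ is then an isomorphism $A\{X\}/(g)\to B$.

\paragraph{Step 3} If $\bar B$ is already defined by an ideal $K$ of polynomials, we choose $F$ inside $K$. Then Step~2 does not move the images of the generators in $\bar B$, so the quotient is algebraized as well.

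\subsubsection*{Structure of the paper}

Section~1 contains notation and the contraction principle, and Section~2 expresses rig-smoothness by matrices. Steps~1 and~2 occupy Section~3. The theorems are deduced in Section~4.

\section{Conventions}

Rings are commutative and Noetherian. We fix a ring $A$ and an element $t\in A$. A hat denotes $t$-adic completion, and ``complete'' means $t$-adically complete and separated. For $X=(X_1,\dots,X_n)$, the completion of $A[X]$ is denoted by $A\{X\}$. Its quotients are the \emph{formally finitely generated} $\widehat A$-algebras. Since $A$-linear maps are continuous, an $A$-homomorphism between complete algebras is an $\widehat A$-homomorphism.

We use the following standard facts. Completion is flat, and on finite modules it is the tensor product with the completed ring. An element of a finite module over an $A$-algebra $D$ that vanishes in the completion is killed by an element of $1+tD$ (Krull). Over a complete ring, finite modules are complete and $t$ lies in the Jacobson radical. A homomorphism of complete algebras is surjective if it is surjective modulo $t$.

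Vectors are columns, scalars are identified with scalar matrices, and congruences are taken entrywise. The ideal generated by the entries of a vector or matrix $w$ is $(w)$, and $\partial f=(\partial f_i/\partial X_j)$ is the Jacobian matrix. If $S$ is complete and $y\in S^n$, we write $r\mapsto r(y)$ for the $A$-homomorphism $A\{X\}\to S$ with $X\mapsto y$.

\begin{lemma}\label{lem:fix}
Let $S$ be a complete $A$-algebra, $V=(V_1,\dots,V_m)$, $a\in S^m$, and $q\in S\{V\}^m$. Then the equation $v=a+tq(v)$ has a unique solution $v\in S^m$. If $q(0)=0$, then $v\equiv0\pmod{(a)}$.
\end{lemma}
\begin{proof}
The map $v\mapsto a+tq(v)$ turns a congruence modulo $t^k$ into one modulo $t^{k+1}$, so its iterates converge to a unique fixed point. If $q(0)=0$, then both $v$ and $0$ solve the equation over $S/(a)$.
\end{proof}

\begin{corollary}\label{cor:fix}
Let $P=A[X,Z]/(Z-a-tq)$, where $Z=(Z_1,\dots,Z_s)$, $a\in A[X]^s$, and $q\in A[X,Z]^s$. Then $A\{X\}\to\widehat P$ is an isomorphism.
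\end{corollary}
\begin{proof}
By Lemma~\ref{lem:fix}, $P$ has exactly one $A[X]$-homomorphism to each $A[X]/(t^k)$-algebra. Hence $P/t^kP=A[X]/(t^k)$ for all $k$.
\end{proof}

\section{Rig-smoothness}

\subsection{An approximate projector}

Let $B$ be a formally finitely generated $\widehat A$-algebra. As in \cite[\S2.1.3]{Trushin}, it is \emph{formally smooth over the complement of $V(t)$}, or \emph{rig-smooth}, if some power $t^h$ annihilates the module of square-zero $\widehat A$-algebra extensions of $B$ by $M$, for every finite $B$-module $M$.

Take any presentation $B=R/J$ with $R=A\{X\}$, and apply the definition to the extension $R/J^2$ of $B$ by $J/J^2$. Its pushout along $t^h$ splits. This means that there is an $\widehat A$-derivation $\delta\colon R\to J/J^2$ with $\delta(r)=t^hr \bmod J^2$ for $r\in J$. By continuity, $\delta(r)=\sum_j(\partial r/\partial X_j)\,\delta(X_j)$. Thus the map $d\colon J/J^2\to B^n$ given by the partial derivatives satisfies
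\begin{equation}\label{eq:rig}
\alpha\circ d=t^h\quad\text{for some $B$-linear map }\alpha\colon B^n\to J/J^2 .
\end{equation}
This is the only consequence of rig-smoothness that we use.

\begin{lemma}\label{lem:matrices}
Suppose that \eqref{eq:rig} holds with $h=1$, and let $J=(f)$ with $f\in R^m$. Then there are an $n\times m$ matrix $\sigma$ and $m\times m$ matrices $\ell,c_1,\dots,c_m$ over $R$ such that
\begin{equation}\label{eq:ell}
\ell f=tf,\qquad \ell\equiv(\partial f)\sigma\pmod J,\qquad \ell(t-\ell)=\sum_i f_ic_i .
\end{equation}
\end{lemma}
\begin{proof}
Choose $\sigma$ so that the entries of $\sigma f$ represent the images under $\alpha$ of the basis vectors of $B^n$. Then $tf-(\partial f)\sigma f$ has entries in $J^2$, so it equals $\mu f$ for a matrix $\mu$ with entries in $J$. The first two relations hold for $\ell=(\partial f)\sigma+\mu$. Differentiating $(t-\ell)f=0$ gives $(t-\ell)\,\partial f\equiv0\pmod J$. Multiplying on the right by $\sigma$, we get $(t-\ell)\ell\equiv0\pmod J$, which is the third.
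\end{proof}

\subsection{Smoothness of an algebraization}

\begin{lemma}\label{lem:smooth}
Let $D$ be a finitely generated $A$-algebra such that $\widehat D$ is rig-smooth. Then $D_{ut}$ is smooth over $A$ for some $u\in1+tD$.
\end{lemma}
\begin{proof}
Write $D=A[X]/N$, and let $d\colon N/N^2\to D^n$ be given by the partial derivatives. Let $Q$ be the cokernel of
$$
\Hom_D(D^n,N/N^2)\to\End_D(N/N^2),\qquad \alpha\mapsto\alpha\circ d .
$$
By flatness, $\widehat Q$ is the corresponding cokernel for $\widehat D=A\{X\}/NA\{X\}$. By \eqref{eq:rig}, the class of $t^h\cdot\mathrm{id}$ vanishes in $\widehat Q$, so it is killed in $Q$ by some $u\in1+tD$. Therefore $d$ has a left inverse over $D_{ut}$. This is the Jacobian criterion for the smoothness of $D_{ut}$ \cite[$0_{\mathrm{IV}}$, 22.6.1]{EGA}.
\end{proof}

\section{Approximation and lifting}

In this section $R=A\{X\}$, $B=R/J$, and $x\in B^n$ is the image of $X$. We assume that
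\begin{equation}\label{eq:normal}
\text{\eqref{eq:rig} holds with $h=1$},\qquad \ann_B(t^2)=\ann_B(t).
\end{equation}
The second condition says that multiplication by $t$ is injective on $tB$. We fix $f,\sigma,\ell,c_i$ as in Lemma~\ref{lem:matrices}. We also fix an ideal $K\subseteq A[X]$ with $J\subseteq KR$, and put $I=KR/J\subseteq B$.

\subsection{Approximation of the equations}

\begin{proposition}\label{prop:approx}
There are a finitely generated $A[X]$-algebra $D$ and a vector $g\in R^m$ such that, with $\mathfrak g=(g)$,
\begin{enumerate}
\item[\rm(i)] $\widehat D=R/\mathfrak g$ as $A[X]$-algebras;
\item[\rm(ii)] $g\equiv f\pmod{t^4KR}$;
\item[\rm(iii)] $t(t-\ell)g\equiv0\pmod{(t^3R+J)\,\mathfrak g}$.
\end{enumerate}
\end{proposition}
\begin{proof}
Since $KR$ is the completion of $K$, we have $K/t^5K=KR/t^5KR$. Choose $F\in K^m$ with $F\equiv f\pmod{t^5KR}$. Choose matrices $L,C_i$ over $A[X]$ congruent to $\ell,c_i$ modulo $t^5$, and put $T=t-L$. The vector $TF$ has entries in $K$, and its image $T(F-f)+(\ell-L)f$ in $R^m$ has entries in $t^5KR$. From this and the last relation of \eqref{eq:ell} we obtain
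$$
TF=t^5\rho,\qquad LT=\sum_iF_iC_i+t^5\eta,
$$
for some $\rho\in K^m$ and some matrix $\eta$ over $A[X]$.

Let $Z$ be an $m\times m$ matrix of indeterminates, and define
$$
G=F-t^4Z\rho,\qquad \Delta=t^2\sum_i(Z\rho)_iC_i+t^3\eta,
$$
$$
D=A[X,Z]/(Z-1-Z^2\Delta,\ G).
$$
By Corollary~\ref{cor:fix}, the completion of $A[X,Z]/(Z-1-Z^2\Delta)$ is $R$. Let $z$ and $g$ be the images of $Z$ and $G$ over $R$, and keep the letter $\Delta$ for the image of $\Delta$. Then (i) and (ii) hold, and the definitions give
\begin{equation}\label{eq:z}
z=1+z^2\Delta,\qquad tg=(t-zT)F,\qquad LT=t^2\Delta+\sum_ig_iC_i .
\end{equation}

To prove (iii), we first show that $z$ nearly commutes with $L$. The commutator $W=Lz-zL$ satisfies
$$
W=(Wz+zW)\Delta+z^2(L\Delta-\Delta L).
$$
Modulo $\mathfrak g$, the matrix $t^2\Delta\equiv LT$ commutes with $L$, so $t^2W\equiv t^2(Wz+zW)\Delta$. As $t$ divides $\Delta$, Nakayama's lemma for the ideal $(t^2W)$ of $R/\mathfrak g$ gives $t^2W\equiv0\pmod{\mathfrak g}$.

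Next, $L+T=t$ and \eqref{eq:z} give
\begin{align*}
(t-zL)(t-zT)&=t^2(1-z)+z^2LT+zWT\\
&\equiv t^2(1-z+z^2\Delta)+zWT=zWT\pmod{\mathfrak g}.
\end{align*}
Multiplying on the right by $F$, we find
$$
t(t-zL)g\equiv t^5zW\rho\pmod{(F)\,\mathfrak g}.
$$
Here $t^5W\equiv0\pmod{t^3\mathfrak g}$, $(F)\subseteq t^3R+J$, and $zL\equiv\ell\pmod{t^2}$. This proves (iii).
\end{proof}

\subsection{Lifting of the generators}

\begin{proposition}\label{prop:lift}
Let $g\in R^m$ satisfy {\rm(ii)} and {\rm(iii)}. Then there is $y\in B^n$ with $y\equiv x\pmod{t^3I}$ such that $r\mapsto r(y)$ induces an isomorphism $R/\mathfrak g\to B$.
\end{proposition}
\begin{proof}
By (ii) and \eqref{eq:ell}, we have $g(x)=t^4a$ with $a\in I^m$, and $(\partial g)(x)\,\sigma(x)\equiv\ell(x)\pmod{t^4}$. So Taylor's formula reads
$$
g\bigl(x-t^3\sigma(x)V\bigr)=t^4a-t^3\ell(x)V+t^6q(V),
$$
where $q\in B\{V\}^m$ and $q(0)=0$. By Lemma~\ref{lem:fix}, there is $v\in I^m$ with $v=a+t^2q(v)$. Put $y=x-t^3\sigma(x)v$. Then
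$$
g(y)=t^3\bigl(t-\ell(x)\bigr)v,
$$
and hence $\ell(x)g(y)=0$ by the last relation of \eqref{eq:ell}.

We claim that the ideal $\mathfrak b=(g(y))$ is zero. For all $r\in R$ we have $r(y)\equiv r(x)\pmod{t^3}$; in particular, $r(y)\in t^3B$ for $r\in J$. Evaluating (iii) at $y$ therefore gives
$$
t^2g(y)\equiv t\,\ell(y)g(y)\equiv t\,\ell(x)g(y)=0\pmod{t^3\mathfrak b}.
$$
Thus $t^2\mathfrak b=t^3\mathfrak b$, and $t^2\mathfrak b=0$ by Nakayama's lemma. Since $\mathfrak b\subseteq tB$, the claim follows from \eqref{eq:normal}.

Evaluation at $y$ agrees modulo $t^3$ with the quotient map $R\to B$, so it is surjective. Its kernel $N$ satisfies
$$
\mathfrak g\subseteq N\subseteq J+t^3R=\mathfrak g+t^3R .
$$
If $t^3r\in N$, then $tr\in N$ by \eqref{eq:normal}. Hence $N=\mathfrak g+t^2N$, and $N=\mathfrak g$ by Nakayama's lemma.
\end{proof}

\section{Algebraization of pairs}

\subsection{Pairs with an algebraizable quotient}

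\begin{theorem}\label{th:relative}
Let $B\to\bar B$ be a surjection of formally finitely generated $\widehat A$-algebras, with kernel $I$. Suppose that $B$ is rig-smooth and that $\bar B=\widehat E$ for a finitely generated $A$-algebra $E$. Then there are a finitely generated $A$-algebra $D$, an ideal $\mathfrak k\subseteq D$, and an $\widehat A$-isomorphism $\widehat D\to B$ that maps $\mathfrak k\widehat D$ onto $I$.
\end{theorem}
\begin{proof}
Lift generators of $E$ to $x_1,\dots,x_k\in B$, and add topological generators $x_{k+1},\dots,x_n$ of $B$. Subtracting from the latter suitable convergent series in $x_1,\dots,x_k$, we may assume that they lie in $I$. We get a presentation $B=R/J$, with $R=A\{X\}$, such that $R\to\bar B$ is the completion of a surjection $A[X]\to E$. If $K$ is the kernel of that surjection, then $J\subseteq KR$ and $I=KR/J$.

Replacing $t$ by a power does not change completions. A large power gives \eqref{eq:normal}, because \eqref{eq:rig} persists when $h$ grows and the ideals $\ann_B(t^j)$ stabilize. Now Propositions~\ref{prop:approx} and~\ref{prop:lift} provide $D$ and an isomorphism $\widehat D=R/\mathfrak g\to B$ given by evaluation at $y$. Since $y\equiv x\pmod I$, the composite of this evaluation with $B\to\bar B$ is the original map $R\to\bar B$, whose kernel is $KR$. Evaluation at $y$ is surjective, so it maps $KR$ onto $I$. Take $\mathfrak k=KD$.
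\end{proof}

\subsection{Rig-smooth pairs}

\begin{theorem}[Trushin]\label{th:main}
Let $A$ be a Noetherian ring and $t\in A$. Let $B\to\bar B$ be a surjection of formally finitely generated $\widehat A$-algebras, both formally smooth over the complement of $V(t)$. Then there is a surjection $D\to\bar D$ of finitely generated $A$-algebras, both smooth over the complement of $V(t)$, and there are $\widehat A$-isomorphisms $\varphi,\psi$ making the following square commute:
$$
\begin{array}{ccc}
B&\longrightarrow&\bar B\\[2pt]
{\scriptstyle\varphi}\big\downarrow\phantom{\scriptstyle\varphi}&&\phantom{\scriptstyle\psi}\big\downarrow{\scriptstyle\psi}\\[4pt]
\widehat D&\longrightarrow&\widehat{\bar D}
\end{array}
$$
\end{theorem}
\begin{proof}
Theorem~\ref{th:relative}, applied to $\bar B\to0$, shows that $\bar B$ is the completion of a finitely generated $A$-algebra. So the same theorem applies to $B\to\bar B$. With the resulting $D$ and $\bar D=D/\mathfrak k$, we have the required square.

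By Lemma~\ref{lem:smooth}, there are $u,u'\in1+tD$ such that $D_{ut}$ and $\bar D_{u't}$ are smooth over $A$. Replace $D$ and $\bar D$ by their localizations at $uu'$, which have the same completions.
\end{proof}

\subsection{Cartier divisors}

\begin{theorem}[{\cite[Theorem~51]{Trushin}}]\label{th:divisor}
If the kernel of $B\to\bar B$ in Theorem~\ref{th:main} is an invertible ideal, then the kernel $\mathfrak k$ of $D\to\bar D$ can be chosen invertible.
\end{theorem}
\begin{proof}
The ring $\widehat D$ is faithfully flat over $D'=(1+tD)^{-1}D$, and $\mathfrak k\otimes_D\widehat D=\mathfrak k\widehat D$ is locally free of rank one. Hence so is $\mathfrak kD'$. As $\mathfrak k$ is finitely presented, the same holds for $\mathfrak kD_u$ for some $u\in1+tD$. Localize $D$ and $\bar D$ at $u$.
\end{proof}

\end{document}
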